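\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\tu}{\widetilde u}
\newcommand{\tv}{\widetilde v}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}

\title[Viscous shocks on the half-line]{A short proof of viscous shock stability for the impermeable wall and inflow problems of barotropic Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Huang, Kang, Kim and Lee proved that a weak outgoing viscous shock of the barotropic Navier--Stokes equations on a half-line is asymptotically stable, up to a time-dependent shift, under small $H^1$ perturbations. The boundary may be an impermeable wall or an inflow boundary. We give one short, self-contained proof for both cases. The center of the profile is moved along an approximate characteristic. With this shift, the weighted Poincar\'e inequality of the $a$-contraction method can be replaced by the fundamental theorem of calculus and the inequality $\ln2<3/4$. The derivatives are controlled by a single estimate for a linear system with constant coefficients. The proof allows any initial distance between the shock and the boundary, and any positive inflow velocity.
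\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A viscous barotropic gas filling the half-line $\R_+=(0,\infty)$ is described by the Navier--Stokes equations
\[
\rho_t+(\rho u)_x=0,\qquad (\rho u)_t+(\rho u^2+\rho^\gamma)_x=u_{xx}
\]
for its density $\rho$ and velocity $u$. Here $\gamma>1$, and the viscosity has been scaled to one. A state $(\rho_+,u_+)$ is prescribed at infinity and a velocity $u_-$ at the boundary. We study the cases $u_-=0$ and $u_->0$ in Lagrangian mass coordinates, with $v=1/\rho$ and $p(v)=v^{-\gamma}$.

\medskip
\noindent$\bullet$ (Impermeable wall problem): If $u_-=0$, the density is not prescribed at the boundary, and the problem reads
\begin{equation}\label{wall}
\begin{gathered}
v_t-u_x=0,\qquad u_t+p(v)_x=\Big(\frac{u_x}{v}\Big)_x,\qquad t>0,\ x>0,\\
u(t,0)=0,\qquad (v,u)(t,\infty)=(v_+,u_+).
\end{gathered}
\end{equation}

\noindent$\bullet$ (Inflow problem): If $u_->0$, gas enters with a given specific volume $v_-$. In the mass coordinate the boundary has speed $\sigma_-=-u_-/v_-$, and the variable $\xi=x-\sigma_-t$ brings it to rest:
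\begin{equation}\label{inflow}
\begin{gathered}
v_t-\sigma_-v_\xi-u_\xi=0,\qquad u_t-\sigma_-u_\xi+p(v)_\xi=\Big(\frac{u_\xi}{v}\Big)_\xi,\qquad t>0,\ \xi>0,\\
(v,u)(t,0)=(v_-,u_-),\qquad (v,u)(t,\infty)=(v_+,u_+).
\end{gathered}
\end{equation}

In both problems the end states are joined by a 2-shock of speed $\sigma>0$ and strength $\delta$:
\begin{equation}\label{RH}
\delta:=u_--u_+=\sigma(v_+-v_-)>0,\qquad p(v_-)-p(v_+)=\sigma\delta .
\end{equation}
At the wall these relations define $v_-$. The viscous shock $(\tv,\tu)(x-\sigma t)$ is given by
\begin{equation}\label{profile}
-\sigma\tv'-\tu'=0,\qquad -\sigma\tu'+p(\tv)'=\Big(\frac{\tu'}{\tv}\Big)',\qquad (\tv,\tu)(\pm\infty)=(v_\pm,u_\pm).
\end{equation}
We fix its translate by $\tu(0)=\bar u:=(u_-+u_+)/2$.

\subsection{Literature review}
The energy method for viscous shocks began with Matsumura--Nishihara \cite{MN85} and Goodman \cite{G86}, who estimated the anti-derivative of the perturbation. Matsumura--Mei \cite{MM99} carried it over to the wall problem (see also \cite{C21}), and Huang--Matsumura--Shi \cite{HMS03} to the inflow problem. The other wave patterns on the half-line are classified in \cite{M01}.

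An $H^1$ perturbation need not have an anti-derivative in $L^2$. The method of $a$-contraction with shifts \cite{KV16,KV21,KVW23} works instead with a weighted form of the relative entropy of Dafermos and DiPerna \cite{Da79,Di79}. Huang, Kang, Kim and Lee \cite{HKKL} used it to obtain the two theorems reproved here. It has since been applied to outflow and to heat-conducting gases on a half space \cite{KOW,HLO,KKL}. Accounts of the method for a single weak shock are given by Han--Kang--Lee \cite{HKL} and, in streamlined form for strictly parabolic systems on $\R$, by Kwon--Meng--Vasseur \cite{KMV}. In this method the shift solves a nonlocal equation, and the main estimate is closed by the weighted Poincar\'e inequality of \cite{KV21}. On the whole line, longer arguments now reach large perturbations \cite{ZZ} and shocks of arbitrary strength \cite{WY,MY}.

\subsection{Main results}
By a \emph{strong solution} on $[0,T]$ we mean a solution with $v>0$ and
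\[
(v-v_+,u-u_+)\in C([0,T];H^1(\R_+)),\qquad u-u_+\in L^2(0,T;H^2(\R_+)).
\]
It is \emph{global} if this holds for every $T$.

\begin{theorem}[Impermeable wall problem]\label{thm:wall}
Let $\gamma>1$ and $v_+>0$. There are $\delta_0,\e_0>0$, depending only on $\gamma$ and $v_+$, with the following property. Let \eqref{RH} hold with $u_-=0$ and $\delta<\delta_0$, and let $\beta\ge0$. Suppose that $u_0(0)=0$ and
\begin{equation}\label{data}
\|(v_0,u_0)-(v_+,u_+)\|_{L^2(\beta,\infty)}+\|(v_0,u_0)-(v_-,u_-)\|_{L^2(0,\beta)}+\|(v_0',u_0')\|_{L^2(\R_+)}<\e_0 .
\end{equation}
Then \eqref{wall} has a unique global strong solution with initial data $(v_0,u_0)$. There is a Lipschitz function $X\in C^1([0,\infty))$ with $X(0)=0$ such that
\[
(\phi,\psi)(t,x):=(v,u)(t,x)-(\tv,\tu)(x-\sigma t-X(t)-\beta)
\]
satisfies
\begin{equation}\label{reg}
(\phi,\psi)\in (C\cap L^\infty)([0,\infty);H^1(\R_+)),\qquad \psi_{xx}\in L^2(0,\infty;L^2(\R_+)),
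\end{equation}
and
\begin{equation}\label{limit}
\lim_{t\to\infty}\|(\phi,\psi)(t)\|_{L^\infty(\R_+)}=0,\qquad \lim_{t\to\infty}\dot X(t)=0 .
\end{equation}
\end{theorem}

\begin{theorem}[Inflow problem]\label{thm:inflow}
Let $\gamma>1$, $v_->0$ and $u_->0$. There are $\delta_0,\e_0>0$, depending only on $\gamma$, $v_-$ and $u_-$, with the following property. Let \eqref{RH} hold with $\delta<\delta_0$, and let $\beta\ge0$. Suppose that $(v_0,u_0)(0)=(v_-,u_-)$ and that \eqref{data} holds. Then \eqref{inflow} has a unique global strong solution with initial data $(v_0,u_0)$. There is a Lipschitz function $X\in C^1([0,\infty))$ with $X(0)=0$ such that
\[
(\phi,\psi)(t,\xi):=(v,u)(t,\xi)-(\tv,\tu)(\xi-(\sigma-\sigma_-)t-X(t)-\beta)
\]
satisfies \eqref{reg} and \eqref{limit}, with $\xi$ in place of $x$.
\end{theorem}

\begin{remark}
These statements contain Theorems 1.1 and 1.2 of \cite{HKKL}; a different normalization of the profile only adds a constant to $X$. In \cite{HKKL}, $\beta$ is chosen large and the inflow state is subsonic. Neither restriction is needed here, and $\e_0$ is independent of both $\delta$ and $\beta$.
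\end{remark}

\subsection{Main ideas for the proof}
Put $w=-\tu'>0$. For a perturbation in the characteristic family of the shock, the time derivative of the relative entropy is, to leading order,
\[
-\nu\int\psi_x^2\,dx+\int w\,(\alpha\psi^2-2\dot X\psi)\,dx ,
\]
with the positive constants $\nu,\alpha$ of \eqref{constants}. If $\dot X=\alpha m$, then
\[
\alpha\psi^2-2\dot X\psi=\alpha(\psi-m)^2-\alpha m^2 ,
\]
whatever $m$ is. We take $m$ to be \emph{the value of $\psi$ at the center $Z(t)$ of the profile}. To first order, $Z$ is then a characteristic. Since $\psi-m$ vanishes at $Z$, its square is at most $|x-Z|\int\psi_x^2$. Only the first moment of $w$ on each side of the center remains to be computed, and it is $(\nu/\alpha)\ln2+O(\delta)$. The viscous term therefore dominates. Cutting the line off at the boundary only decreases this moment, so the position of the boundary does not matter.

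This choice replaces the nonlocal shift of \cite{HKKL} and the six-term decomposition attached to it. It also removes the change of variables onto a time-dependent interval, and the Poincar\'e inequality on that interval. The same moment bounds the boundary terms and the initial perturbation, so exponential estimates for the profile are not needed.

The second simplification concerns derivatives. Once the $L^2$ estimate is available, every variable coefficient can be treated as a source term. One identity for the resulting linear system controls $\phi_x$ and $\psi_x$ together, under either boundary condition. It takes the place of the second relative entropy estimate, written in the effective velocity, and of the separate estimates for $\psi_x$ in \cite{HKKL}.

Several ingredients are borrowed. The weighted relative entropy is that of \cite{KV21,KVW23,HKKL}, and weights for the transversal family go back to \cite{G86}. Our weight varies by a fixed multiple of $\delta$, as in \cite{GKV,KMV}. Shifts driven by point values of the solution were used for scalar equations by Leger \cite{L11} and, in the inviscid limit, by Choi--Vasseur \cite{CV15}. The first-moment criterion is the simplest case of Bargmann's bound \cite{B52}, which Barker--Bronski--Hur--Yang \cite{BBHY} combined with a nonlocal shift for fronts of Burgers type. The cross term in Section~\ref{sec:H1} is a classical device going back to Kanel' \cite{K68}. No result of these papers is assumed below.

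\subsection{Organization of the paper}
Section~\ref{sec:pre} writes the two problems as one and computes the moment of the profile. Section~\ref{sec:main} defines the shift and derives the theorems from an a priori estimate. That estimate is proved in Sections~\ref{sec:L2} and~\ref{sec:H1}. The appendix records the standard proof of local existence.

\section{Preliminaries}\label{sec:pre}

\subsection{A common formulation}
Call the space variable $x$ in both problems, and set $k=u_-/v_-\ge0$ and $D_t=\pa_t+k\pa_x$. Then \eqref{wall} and \eqref{inflow} become
\begin{equation}\label{NS}
D_tv=u_x,\qquad D_tu+p(v)_x=\Big(\frac{u_x}{v}\Big)_x,\qquad u(t,0)=u_-,\qquad v(t,0)=v_-\ \text{ if }k>0 .
\end{equation}
Let $v_*$ be the volume fixed in the theorem, namely $v_+$ for the wall and $v_-$ for inflow. Define
\begin{equation}\label{constants}
c=\sqrt{-p'(v_*)},\qquad \nu=\frac1{v_*},\qquad \alpha=\frac{p''(v_*)}{2c^2}.
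\end{equation}
Constants $C$, and those implied by $O(\cdot)$, depend only on $\gamma$, $v_*$ and $k$. Integrals without limits are taken in $x$ over $\R_+$, and $\|\cdot\|$ is the norm of $L^2(\R_+)$. We often use
\begin{equation}\label{sob}
\|f\|_{L^\infty}^2\le2\|f\|\,\|f_x\|,\qquad f\in H^1(\R_+).
\end{equation}

\subsection{Viscous shock wave}

\begin{lemma}\label{lem:profile}
For small $\delta$, problem \eqref{profile} has a unique solution with $\tu(0)=\bar u$, and $|\sigma-c|+|\tv-v_*|\le C\delta$. The function $w:=-\tu'=\sigma\tv'$ satisfies
\begin{equation}\label{w}
w=\Big(\frac\alpha\nu+O(\delta)\Big)(u_--\tu)(\tu-u_+),\qquad 0<w\le C\delta^2,\qquad |w'|\le Cw ,
\end{equation}
and
\begin{equation}\label{moment}
\int_{\R_\pm}|\zeta|\,w(\zeta)\,d\zeta=\int_{\R_\pm}|\tu(\zeta)-u_\pm|\,d\zeta=\frac\nu\alpha\ln2+O(\delta).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{RH}, $\delta^2=(v_+-v_-)(p(v_-)-p(v_+))$. One of $v_\pm$ is $v_*$, and this product increases with the distance of the other from $v_*$. Hence $v_\pm\to v_*$ and $\sigma\to c$ as $\delta\to0$. It follows that $v_+-v_-=\delta/\sigma=O(\delta)$ and $\sigma=c+O(\delta)$.

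One integration reduces \eqref{profile} to
\[
\tu=u_--\sigma(\tv-v_-),\qquad \sigma\tv'=H(\tv),\qquad H(z):=z\big[p(v_-)-\sigma^2(z-v_-)-p(z)\big].
\]
The bracket is the chord of $p$ over $[v_-,v_+]$ minus $p$. On that interval it equals $\frac12p''(\hat z)(z-v_-)(v_+-z)$ for some $\hat z\in[v_-,v_+]$. So $H$ vanishes at $v_\pm$ and is positive in between, which gives existence and uniqueness. The same formula and $w'=H'(\tv)w/\sigma$ give \eqref{w}.

The first equality in \eqref{moment} is Fubini's theorem. For the second, \eqref{w} shows that
\[
\tu-u_+=\Big(\frac\nu\alpha+O(\delta)\Big)\big(\ln(u_--\tu)\big)' ,
\]
and $u_--\tu$ increases from $\delta/2$ to $\delta$ on $\R_+$. On $\R_-$, exchange the roles of the two factors in \eqref{w}.
\end{proof}

\subsection{Hardy-type inequality}

\begin{lemma}\label{lem:hardy}
For every $z\ge0$ and $\psi\in H^1(\R_+)$,
\[
\alpha\int w(x-z)\,|\psi(x)-\psi(z)|^2\le(\nu\ln2+C\delta)\,\|\psi_x\|^2 .
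\]
\end{lemma}

\begin{proof}
By Cauchy--Schwarz, $|\psi(x)-\psi(z)|^2$ is at most $(x-z)\int_z^\infty\psi_x^2$ for $x>z$, and at most $(z-x)\int_0^z\psi_x^2$ for $0<x<z$. Multiply by $w(x-z)$, integrate, and use \eqref{moment}.
\end{proof}

\section{A priori estimate and proof of the main theorems}\label{sec:main}

\subsection{Local existence of solutions}
The following standard fact is proved in Appendix~\ref{app}.

\begin{proposition}\label{prop:local}
There is $\theta\in(0,v_*/4]$, and for each $M>0$ there is $T_0>0$, with the following property. Let $(v_0,u_0)$ satisfy the boundary conditions in \eqref{NS} and
\[
\|v_0-v_*\|_{L^\infty}\le\theta,\qquad \|(v_0-v_+,u_0-u_+)\|_{H^1}\le M .
\]
Then \eqref{NS} has a strong solution on $[0,T_0]$ with these data, and any two strong solutions with these data coincide near $t=0$. The number $\theta$ depends only on $v_*$.
\end{proposition}

\subsection{Construction of the shift}
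Given a strong solution on $[0,T]$, define the center $Z$ and the shift $X$ by
\begin{equation}\label{shift}
\dot Z=\sigma+k+\alpha\big(u(t,Z)-\bar u\big),\quad Z(0)=\beta,\qquad X(t):=Z(t)-(\sigma+k)t-\beta .
\end{equation}
Here $u$ is extended by $u_-$ to $x<0$. The right-hand side of the differential equation is bounded and continuous. Its Lipschitz constant in $Z$ is $\alpha\|u_x(t)\|_{L^\infty}$, which is integrable in time. So there is a unique solution $Z\in C^1([0,T])$. Since the right-hand side is positive for $Z\le0$, we have $Z\ge0$.

From now on, $\tv$, $\tu$ and $w$ are evaluated at $x-Z(t)$ unless another argument is shown. Put
\[
\phi=v-\tv,\qquad \psi=u-\tu,\qquad m(t)=\psi(t,Z(t)).
\]
Then \eqref{shift} says that
\begin{equation}\label{Xdot}
\dot X=\alpha m .
\end{equation}
By Lemma~\ref{lem:profile} and \eqref{NS}, we have $\phi,\psi\in C([0,T];H^1)$ and $\phi_t,\psi_t,\psi_{xx}\in L^2(0,T;L^2)$.

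\subsection{A priori estimate}
Define
\[
N=\|(\phi,\psi)\|_{H^1},\qquad \cG=\|\psi_x\|^2+\int w\,(\phi^2+\psi^2+m^2),\qquad \cD=\cG+\|\phi_x\|^2+\|\psi_{xx}\|^2 .
\]

\begin{proposition}\label{prop:main}
There are $\e,C_0>0$, depending only on $\gamma$, $v_*$ and $k$, with the following property. Let $\beta\ge0$, and let $(v,u)$ be a strong solution of \eqref{NS} on $[0,T]$. If
\begin{equation}\label{small}
\delta\le\e\qquad\text{and}\qquad \sup_{[0,T]}N\le\e,
\end{equation}
then
\begin{equation}\label{apriori}
\sup_{[0,T]}N^2+\int_0^T\big(\cD+\|(\phi_t,\psi_t)\|^2\big)\,dt\le C_0\big(N(0)^2+\delta^{1/3}\big).
\end{equation}
\end{proposition}

\subsection{Proof of Theorems \ref{thm:wall} and \ref{thm:inflow}}
Decrease $\e$ so that \eqref{small} implies $\|v-v_*\|_{L^\infty}\le\theta$.

\medskip
\noindent$\bullet$ (Global existence): By Lemma~\ref{lem:profile}, the unshifted profile satisfies
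\[
\int_{\R_\pm}|(\tv,\tu)(\zeta)-(v_\pm,u_\pm)|^2\,d\zeta\le C\delta,\qquad \int_\R w(\zeta)^2\,d\zeta\le C\delta^3 .
\]
Hence \eqref{data} gives $N(0)\le C(\e_0+\sqrt\delta)$ for every $\beta\ge0$. Choose $\e_0$ and $\delta_0\le\e$ so small that $N(0)\le\e/2$ and the right-hand side of \eqref{apriori} is at most $\e^2/4$.

Let $T_*$ be the supremum of all $T$ for which a strong solution satisfying \eqref{small} exists on $[0,T]$. Proposition~\ref{prop:local} and the continuity of $N$ give $T_*>0$. The uniqueness part of that proposition applies at every time along such a solution. So any other strong solution with the same data agrees with it as long as both are defined.

By \eqref{apriori}, $N\le\e/2$ on $[0,T_*)$. Suppose that $T_*<\infty$. Then $Z$ is bounded on $[0,T_*)$, and therefore so is $\|(v-v_+,u-u_+)\|_{H^1}$. Proposition~\ref{prop:local} continues the solution past $T_*$, and $N\le\e$ persists for a short time. This contradicts the definition of $T_*$. Thus $T_*=\infty$, and \eqref{apriori} gives \eqref{reg}.

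\medskip
\noindent$\bullet$ (Long-time behavior): Let $W=(\phi,\psi)$. By \eqref{sob} and \eqref{apriori},
\[
\|W(t)\|_{L^\infty}^4\le4\e^2\cD(t),\qquad \|W(t)-W(s)\|_{L^\infty}^2\le4\e\|W(t)-W(s)\|\le C|t-s|^{1/2}.
\]
So $t\mapsto\|W(t)\|_{L^\infty}^4$ is integrable and uniformly continuous on $[0,\infty)$, and hence tends to zero. By \eqref{Xdot}, $|\dot X|\le\alpha\|\psi\|_{L^\infty}$. Therefore $X$ is Lipschitz and \eqref{limit} holds. \qed

\section{Relative entropy estimate}\label{sec:L2}

In this section and the next we assume \eqref{small}, with $\e$ small. No constant $C$ depends on $\e$. By Lemma~\ref{lem:profile}, \eqref{sob} and \eqref{Xdot},
\begin{equation}\label{Oeps}
|\phi|+|\psi|+|\dot X|+|v-v_*|+|\tv-v_*|+|\sigma-c|+\sqrt w\le C\e .
\end{equation}
Since $D_t(x-Z)=-(\sigma+\dot X)$, subtracting \eqref{profile} from \eqref{NS} gives
\begin{equation}\label{pert}
D_t\phi=\psi_x+\frac{\dot X}{\sigma}w,\qquad D_t\psi+(q-\tau)_x=-\dot Xw,
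\end{equation}
where
\[
q:=p(v)-p(\tv),\qquad \tau:=\frac{u_x}{v}-\frac{\tu'}{\tv}=\frac{\psi_x}{v}+\frac{w\phi}{v\tv}.
\]
The relative entropy, the weight and the weighted energy are
\[
\eta=\frac{\psi^2}{2}+\int_{\tv}^{v}\big(p(\tv)-p(z)\big)\,dz,\qquad a=1+K(u_--\tu),\qquad E=\int a\eta ,
\]
where $K:=10\alpha/c$. Note that $a=1+O(\e)$. Taylor's formula and \eqref{Oeps} give
\begin{equation}\label{taylor}
\begin{gathered}
q=\big(-c^2+O(\e)\big)\phi,\qquad q-p'(\tv)\phi=\big(\alpha c^2+O(\e)\big)\phi^2,\\
2\eta=\psi^2+\big(c^2+O(\e)\big)\phi^2 .
\end{gathered}
\end{equation}
In particular, $E$ is comparable to $\|(\phi,\psi)\|^2$. Let $b(t):=\psi(t,0)$. This section proves the following estimate.

\begin{lemma}\label{lem:L2}
There is $\kappa_1>0$, independent of $\e$, such that
\[
\dot E+\kappa_1\cG\le C\e\,\cD+Cb^{4/3}\qquad\text{a.e. on }(0,T).
\]
\end{lemma}

\subsection{Estimate on the boundary values}

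\begin{lemma}\label{lem:b}
We have $0<b\le\delta$, $|\dot b|\le Cb$ and $\int_0^Tb^{4/3}\,dt\le C\delta^{1/3}$. If $k>0$, then $\phi(t,0)=-b/\sigma$.
\end{lemma}

\begin{proof}
The boundary conditions give $b=u_--\tu(-Z)\in(0,\delta)$ and, if $k>0$, $\phi(t,0)=v_--\tv(-Z)=-b/\sigma$. By \eqref{Oeps}, $c/2\le\dot Z\le C$. So \eqref{w} gives $|\dot b|=w(-Z)\dot Z\le Cb$. Since $Z\ge0$, the substitution $\zeta=-Z(t)$ and \eqref{moment} give
\[
\int_0^Tb^{4/3}\,dt\le\frac{2\delta^{1/3}}{c}\int_{-\infty}^0\big(u_--\tu(\zeta)\big)\,d\zeta\le C\delta^{1/3}.\qedhere
\]
\end{proof}

\subsection{Proof of Lemma \ref{lem:L2}}
The chain rule gives
\[
D_t\eta=\psi D_t\psi-qD_tv+p'(\tv)\phi\,D_t\tv .
\]
Insert \eqref{pert}, $D_tv=\psi_x-w$ and $D_t\tv=-(1+\dot X/\sigma)w$ to obtain
\[
D_t\eta+\big(\psi(q-\tau)\big)_x+\psi_x\tau=w\Big[q-p'(\tv)\phi-\dot X\Big(\psi+\frac{p'(\tv)}{\sigma}\phi\Big)\Big].
\]
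Multiply by $a$ and integrate, using $a_x=Kw$ and $D_ta=-(\sigma+\dot X)Kw$. The regularity noted after \eqref{Xdot} is enough for this. We find that $E$ is absolutely continuous and
\begin{equation}\label{identity}
\dot E=\int w\cR-\int(a\psi_x+Kw\psi)\tau+\cP ,
\end{equation}
where
\begin{align*}
\cR&=a\Big[q-p'(\tv)\phi-\dot X\Big(\psi+\frac{p'(\tv)}{\sigma}\phi\Big)\Big]+K\big[\psi q-(\sigma+\dot X)\eta\big],\\
\cP&=\big[a\big(k\eta+\psi(q-\tau)\big)\big]_{x=0}.
\end{align*}

\noindent$\bullet$ (Estimate of $\cR$): By \eqref{Xdot}, \eqref{Oeps}, \eqref{taylor} and $Kc/2=5\alpha$,
\[
\cR=\alpha\big[c^2\phi^2-m(\psi-c\phi)-5(\psi+c\phi)^2\big]+O(\e)(\phi^2+\psi^2+m^2).
\]
In the variables $f=\psi-m$ and $r=\psi+c\phi$, the bracket equals
\[
f^2-m^2-4r^2-2rf-rm=\frac43f^2-\frac{m^2+r^2}{2}-\frac{(f+3r)^2}{3}-\frac{(m+r)^2}{2}.
\]
Drop the last two squares and apply Lemma~\ref{lem:hardy} with $z=Z(t)$:
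\begin{equation}\label{Rest}
\int w\cR\le\frac{4\ln2}{3}\,\nu\|\psi_x\|^2-\frac\alpha2\int w\,(m^2+r^2)+C\e\,\cG .
\end{equation}

\noindent$\bullet$ (Estimate of the viscous term): Since $a/v=\nu+O(\e)$ and $\sqrt w\le C\e$, the formula for $\tau$ gives
\begin{equation}\label{Vest}
\int(a\psi_x+Kw\psi)\tau\ge\nu\|\psi_x\|^2-C\e\,\cG .
\end{equation}

\noindent$\bullet$ (Estimate of $\cP$): By Lemma~\ref{lem:b}, $k\eta(t,0)\le Cb^2$. Young's inequality and \eqref{sob} then yield
\begin{equation}\label{Pest}
\begin{aligned}
|\cP|&\le Cb\big(b+|\phi(t,0)|+|\psi_x(t,0)|\big)\\
&\le C\big(b^{4/3}+\|\phi\|^2\|\phi_x\|^2+\|\psi_x\|^2\|\psi_{xx}\|^2\big)\le Cb^{4/3}+C\e^2\cD .
\end{aligned}
\end{equation}

Substituting \eqref{Rest}--\eqref{Pest} into \eqref{identity} gives
\[
\dot E+\Big(1-\frac{4\ln2}{3}\Big)\nu\|\psi_x\|^2+\frac\alpha2\int w\,(m^2+r^2)\le C\e\,\cD+Cb^{4/3}.
\]
The coefficient of $\|\psi_x\|^2$ is positive because $\ln2<3/4$. Finally, $\psi=f+m$ and $c\phi=r-f-m$, so Lemma~\ref{lem:hardy} also gives
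\[
\cG\le C\|\psi_x\|^2+C\int w\,(m^2+r^2).
\]
This proves the lemma. \qed

\section{$H^1$-perturbation estimate}\label{sec:H1}

\subsection{Estimate of the derivatives}
Define
\[
F=\int\Big(\frac{c^2+\nu}{2}\phi_x^2+\frac12\psi_x^2-\psi\phi_x\Big).
\]

\begin{lemma}\label{lem:H1}
We have $\|(\phi_t,\psi_t)\|^2\le C\cD$ and, in the sense of distributions on $(0,T)$,
\[
\dot F+\frac{c^2}{2}\|\phi_x\|^2+\frac\nu2\|\psi_{xx}\|^2\le C\|\psi_x\|^2+C\e^2\cD+Cb^2 .
\]
\end{lemma}

\begin{proof}
Write \eqref{pert} and its boundary conditions as
\begin{equation}\label{linear}
\begin{gathered}
D_t\phi=\psi_x+g,\qquad D_t\psi=c^2\phi_x+\nu\psi_{xx}+h,\\
\psi(t,0)=b,\qquad \phi(t,0)=-b/\sigma\ \text{ if }k>0 ,
\end{gathered}
\end{equation}
where $g=\alpha mw/\sigma$ and
\[
h=-\big(p'(v)+c^2\big)\phi_x-\big(p'(v)-p'(\tv)\big)\frac w\sigma+\Big(\frac1v-\nu\Big)\psi_{xx}-\frac{v_x\psi_x}{v^2}+\Big(\frac{w\phi}{v\tv}\Big)_x-\alpha mw .
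\]

\noindent$\bullet$ (The source terms): From \eqref{Oeps}, $|w'|\le Cw$ and $v_x=\phi_x+w/\sigma$, we get
\[
|g|+|g_x|+|h|\le C\e\big(|\phi_x|+|\psi_x|+|\psi_{xx}|\big)+Cw\big(|\phi|+|m|\big)+C|\phi_x\psi_x| .
\]
Since $w^2\le C\e^2w$ and $\|\phi_x\psi_x\|\le\e\|\psi_x\|_{H^1}$, it follows that
\begin{equation}\label{source}
\|g\|_{H^1}^2+\|h\|^2\le C\e^2\cD .
\end{equation}
Together with \eqref{linear}, this gives the bound on $(\phi_t,\psi_t)$.

\medskip
\noindent$\bullet$ (The linear estimate): In view of \eqref{source} and $|\dot b|\le Cb$, it remains to deduce from \eqref{linear} that
\begin{equation}\label{linest}
\dot F+\frac{c^2}{2}\|\phi_x\|^2+\frac\nu2\|\psi_{xx}\|^2\le C\big(\|\psi_x\|^2+\|g\|_{H^1}^2+\|h\|^2+b^2+\dot b^2\big).
\end{equation}
Mollifying $\phi,\psi,g,h,b$ in time preserves \eqref{linear}, and \eqref{linest} passes to the limit in distributions. So we may assume that these functions are smooth in $t$. If $k>0$, then $k\phi_x=\psi_x+g-\phi_t$ belongs to $H^1(\R_+)$. This justifies the following integrations by parts:
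\begin{align*}
\frac12\frac{d}{dt}\|\phi_x\|^2&=\int\phi_x(\psi_{xx}+g_x)+\Big[\frac k2\phi_x^2\Big]_{x=0},\\
\frac12\frac{d}{dt}\|\psi_x\|^2&=-\int\psi_{xx}(c^2\phi_x+\nu\psi_{xx}+h)-\Big[\psi_t\psi_x+\frac k2\psi_x^2\Big]_{x=0},\\
-\frac{d}{dt}\int\psi\phi_x&=\int\psi_x(\psi_x+g)-\int\phi_x(c^2\phi_x+\nu\psi_{xx}+h)+\big[\psi\phi_t\big]_{x=0}.
\end{align*}
Terms with the factor $k$ are absent when $k=0$. Multiply the first line by $c^2+\nu$ and add the other two. The integrals of $\phi_x\psi_{xx}$ cancel, leaving
\[
\dot F+c^2\|\phi_x\|^2+\nu\|\psi_{xx}\|^2=\|\psi_x\|^2+\int\big[(c^2+\nu)\phi_xg_x+\psi_xg-(\phi_x+\psi_{xx})h\big]+\cP_1 ,
\]
where
\[
\cP_1=\Big[\frac k2\big((c^2+\nu)\phi_x^2-\psi_x^2\big)-\dot b\,\psi_x+b\,\phi_t\Big]_{x=0}.
\]
At $x=0$ we have $\phi_t+k\phi_x=\psi_x+g$. If $k=0$, this determines $\phi_t(t,0)$. If $k>0$, then $\phi_t(t,0)=-\dot b/\sigma$, and the relation determines $\phi_x(t,0)$. In both cases \eqref{sob} gives
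\[
|\cP_1|\le C\big(b^2+\dot b^2+g(t,0)^2+\psi_x(t,0)^2\big)\le C\big(b^2+\dot b^2+\|g\|_{H^1}^2+\|\psi_x\|\,\|\psi_{xx}\|\big).
\]
Now \eqref{linest} follows from Young's inequality.
\end{proof}

\subsection{Proof of Proposition \ref{prop:main}}
Let $L=E+\kappa F$, which is continuous on $[0,T]$. Fix $\kappa>0$, independently of $\e$, so small that two conditions hold: $L$ is comparable to $N^2$, and $\kappa$ times the term $C\|\psi_x\|^2$ in Lemma~\ref{lem:H1} is at most $\kappa_1\cG/2$. Lemmas~\ref{lem:L2} and~\ref{lem:H1} then give
\[
\dot L+\kappa_2\cD\le C\e\,\cD+Cb^{4/3},
\]
with $\kappa_2>0$ independent of $\e$. Now fix $\e$ so that $C\e\le\kappa_2/2$, and integrate in time. Lemma~\ref{lem:b} and $\|(\phi_t,\psi_t)\|^2\le C\cD$ yield \eqref{apriori}. \qed

\appendix
\section{Local existence}\label{app}

We prove Proposition~\ref{prop:local} by contraction. Let $T\le1$ and $Y=C([0,T];H^1)\cap L^2(0,T;H^2)$. By \eqref{sob},
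\begin{equation}\label{quarter}
\|y_x\|_{L^2(0,T;L^\infty)}\le CT^{1/4}\|y\|_Y,\qquad y\in Y .
\end{equation}
For $u\in u_++Y$, the first equation of \eqref{NS}, with its initial and boundary data, has the unique solution
\[
v(t,x)=v_0(x-kt)+I(t,x),\qquad I(t,x)=\int_0^tu_x\big(s,x-k(t-s)\big)\,ds .
\]
At negative arguments we set $v_0=v_-$ and $u_x=u_{xx}=0$. The derivative $I_x$ is the same integral of $u_{xx}$, plus $k^{-1}u_x(t-x/k,0)$ on the set $x<kt$. So by \eqref{quarter}, the linear map $u-u_+\mapsto I$ sends $Y$ into $C([0,T];H^1)$ with norm at most $CT^{1/4}$. In particular, on a ball $\|u-u_+\|_Y\le R$ we have $|v-v_*|\le2\theta$ once $T$ is small.

With this $v$, let $\Phi(u)$ be the solution $\hat u$ of
\[
\hat u_t-\nu\hat u_{xx}=S(u):=\Big(\frac1v-\nu\Big)u_{xx}-\frac{v_xu_x}{v^2}-p(v)_x-ku_x,\qquad \hat u(t,0)=u_-,\quad \hat u(0)=u_0 .
\]
The energy estimate for the Dirichlet heat equation, applied after subtracting $u_++(u_--u_+)e^{-x}$, gives
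\[
\|\hat u-u_+\|_Y\le C_1\big(M+\|S(u)\|_{L^2(0,T;L^2)}\big).
\]
Differences obey the same bound without $M$. By \eqref{quarter} and the bound on $I$, on the ball the map $S$ into $L^2(0,T;L^2)$ is bounded by $C_2\theta R+C_{M,R}T^{1/4}$ and has Lipschitz constant at most $C_2\theta+C_{M,R}T^{1/4}$. Here $C_1$ and $C_2$ depend only on $v_*$.

Fix $\theta\le v_*/4$ with $C_1C_2\theta\le1/4$. For each $R\ge2C_1M$ and all sufficiently small $T$, the map $\Phi$ is a contraction of the ball into itself. Taking $R=2C_1M$ gives existence. Any two strong solutions with the same data are fixed points of $\Phi$ in a common ball for small $T$, so they coincide near $t=0$. \qed

\end{document}
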